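\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cub}{\operatorname{cub}}
\newcommand{\Io}{I^{\circ}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\st}[1]{\mathsf{#1}}

\begin{document}

\title[Cubical and categorical cohomology of $P$-graphs]{The degree monoids for which the cubical and categorical cohomology groups agree}
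\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all monoids, and more generally all small categories, $P$ such that every $P$-graph has isomorphic cubical and categorical (co-)homology groups. Gillaspy and Wu proved that $P=\N^k$ has this property. We show that it holds if and only if $P$ admits a length functor and every element which is not a cube has an acyclic open interval of factorizations. The isomorphism then holds with coefficients in any natural system, and the classifying space deformation retracts onto the topological realization. We also give the criterion degree by degree, find the exact vanishing range for every $P$ with a length functor, and prove that the criterion is undecidable for monoids presented by finitely many commuting squares.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graph $C^*$-algebras owe much of their usefulness to the fact that their invariants can be read off from a small amount of combinatorial data. The higher-rank graphs, or $k$-graphs, of Kumjian and Pask \cite{KP} keep this feature while allowing the length of a path to take values in $\N^k$. Their definition makes sense with any monoid $P$ in place of $\N^k$. The resulting \emph{$P$-graphs} have been studied for right-angled Artin monoids by Fowler and Sims \cite{FS}, for positive cones of quasi-lattice ordered groups by Brownlowe, Sims, and Vittadello \cite{BSV}, and for general small categories $P$, under the name of discrete Conduch\'e fibrations, by Brown and Yetter \cite{BY}.

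Cohomology enters the subject because these $C^*$-algebras can be twisted by $2$-cocycles. Kumjian, Pask, and Sims attached two cohomology theories to a $k$-graph. The \emph{categorical} theory \cite{KPS2} is built from all composable tuples, and the much smaller \emph{cubical} theory \cite{KPS1} is built from vertices, edges, commuting squares and their higher analogues. They showed that the two agree in degrees at most $2$. Gillaspy and Wu \cite[Theorem 6.2]{GW} then proved that they agree in all degrees, for both homology and cohomology, and with coefficients in any module.

Comparable results are known for some other classes of monoids. Husainov \cite{Hu} computed the homology of right-angled Artin monoids, with coefficients in natural systems, from a cubical complex. For general Artin monoids there are the resolution of Squier \cite{Sq} and the cell structures of Ozornova \cite{Oz} and Paolini \cite{Pa}. Dehornoy and Lafont \cite{DL} and Garnier \cite{Ga} constructed small resolutions for monoids and categories with suitable least common multiples. All of these results start from strong divisibility properties. It is natural to ask what is really needed: for which $P$ does the theorem of Gillaspy and Wu hold for all $P$-graphs?

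In this paper we answer that question with no hypothesis on $P$. The factorizations of an element $p\in P$ form a category $I(p)$, its \emph{interval}. We call $p$ a \emph{cube} if $I(p)$ is a finite Boolean lattice; for $k$-graphs this is the usual notion. Deleting the two trivial factorizations leaves the \emph{open interval} $\Io(p)$. Our main result, Theorem~\ref{thm:main}, says the following for each $1\le N\le\infty$. \emph{The cubical and categorical homology groups of all $P$-graphs agree in degrees at most $N$ if and only if $P$ admits a length functor and $\rH_j(\Io(p))=0$ for all $j<N$ and all $p$ which are not cubes.} Moreover, abstract isomorphisms of the integral homology groups already force an explicit isomorphism of (co-)homology with coefficients in every natural system in the sense of Baues and Wirsching \cite{BW}. For $N=\infty$ they also force the classifying space to deformation retract onto the topological realization. These two conclusions strengthen the theorem of \cite{GW} for $k$-graphs themselves.

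Two further questions then arise. The first is what survives when the criterion fails. For every $P$ with a length functor we determine exactly the degrees in which the cohomology of all $P$-graphs vanishes, and we obtain a smallest free resolution whenever the open intervals have free homology (Theorem~\ref{thm:vanishing}). The second is whether the criterion reduces to a finite check, like the associativity condition for $k$-graphs. It does not: it is undecidable, even for monoids presented by finitely many commuting squares (Theorem~\ref{thm:undecidable}).

Several of our tools are borrowed. Intervals and their invariance under functors with unique lifting of factorizations go back to Lawvere; see \cite{LM}. The comparison of two free resolutions by a triangulation map follows \cite{GW}. The sufficiency of our criterion is proved by attaching intervals one at a time, a method of Stein \cite{St} which Witzel \cite{Wi} applied to categories. The link between open intervals and minimal resolutions is familiar for monoid algebras and incidence algebras \cite{LS,Ci}. Our undecidability proof runs a reversible machine forwards and then backwards, as in \cite{Be,KO}; undecidability results for graded algebras were obtained by other means in \cite{An}. The main new ingredient is the converse in Proposition~\ref{prop:necessary}, which recovers the combinatorics of $P$, including its length functor, from the homology of $P$-graphs.

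The paper is arranged as follows. Section~\ref{sec:prelim} recalls $P$-graphs, intervals and natural systems. Section~\ref{sec:cubical} defines cubical (co-)homology for an arbitrary small category, and Section~\ref{sec:triangulation} reduces its comparison with the categorical theory to the case of intervals. Section~\ref{sec:open} proves the two directions of the criterion. Section~\ref{sec:main} assembles the main theorem and applies it; for instance, the free commutative monoids turn out to be the only commutative monoids which satisfy it. The last two sections treat the two further questions above.

\section{Preliminaries}\label{sec:prelim}

\subsection{$P$-graphs and intervals}

All categories are small, and objects are identified with identity morphisms. We write $r$ and $s$ for range and source, so that $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$. If $\lambda=\alpha\gamma\beta$, we call $\gamma$ a \emph{factor} of $\lambda$. A poset is regarded as a category with one morphism $(x,y)$, of range $x$ and source $y$, whenever $x\le y$.

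The $n$-simplices of the nerve of $\Lambda$ are the composable tuples $(\lambda_1,\dots,\lambda_n)$. The \emph{product} of such a simplex is $\lambda_1\cdots\lambda_n$, and the product of a $0$-simplex $v$ is $v$. The realization of the nerve is the classifying space $B\Lambda$. We write $\rH_j(\Lambda)$ for its reduced integral homology, with $\rH_{-1}(\varnothing)=\Z$, and call $\Lambda$ \emph{acyclic} if all these groups vanish. Recall that a natural transformation induces a homotopy on classifying spaces \cite[\S1]{Qu}.

\begin{defn}
Let $P$ be a category. A \emph{$P$-graph} is a category $\Lambda$ with a functor $d\colon\Lambda\to P$ such that, whenever $d(\lambda)=pq$, there is exactly one pair $(\mu,\nu)$ with $\lambda=\mu\nu$, $d(\mu)=p$ and $d(\nu)=q$.

A \emph{length functor} on $P$ is a functor $\ell\colon P\to\N$ which vanishes only on identities.
\end{defn}

A $k$-graph is a countable $\N^k$-graph, and $P$ is itself a $P$-graph. If $\Lambda$ is a $P$-graph, then so is every $\Lambda$-graph. In particular, so is every full subcategory of $\Lambda$ which is \emph{convex}, meaning closed under taking factors. Comparing the factorizations $r(\lambda)\lambda=\lambda s(\lambda)$ shows that $d(\lambda)$ is an identity only if $\lambda$ is. Hence a length functor $\ell$ on $P$ gives a length functor $\ell\circ d$ on every $P$-graph.

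\begin{defn}
Let $\Lambda$ be a category and $\lambda\in\Lambda$. The objects of the \emph{interval} $I(\lambda)$ are the pairs $(\alpha,\beta)$ with $\alpha\beta=\lambda$. Its morphisms are the triples $(\alpha,\gamma,\beta)$ with $\alpha\gamma\beta=\lambda$. Such a triple has range $(\alpha,\gamma\beta)$ and source $(\alpha\gamma,\beta)$, and composition is given by
\[
(\alpha,\gamma,\gamma'\beta)(\alpha\gamma,\gamma',\beta)=(\alpha,\gamma\gamma',\beta).
\]
We put $\hat0=(r(\lambda),\lambda)$ and $\hat1=(\lambda,s(\lambda))$. We write $I^+(\lambda)$, $I^-(\lambda)$ and $\Io(\lambda)$ for the full subcategories obtained by omitting $\hat0$, omitting $\hat1$, and omitting both, respectively.
\end{defn}

\begin{lemma}\label{lem:interval}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item Every object of $I(\lambda)$ is the source of exactly one morphism with range $\hat0$, and the range of exactly one morphism with source $\hat1$. Hence every full subcategory containing $\hat0$ or $\hat1$ has a contractible classifying space.
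\item The functor $\pi_\lambda\colon(\alpha,\gamma,\beta)\mapsto\gamma$ makes $I(\lambda)$ a $\Lambda$-graph.
\item If $\Lambda$ is a $P$-graph, then $d$ induces an isomorphism $I(\lambda)\cong I(d(\lambda))$ preserving $\hat0$ and $\hat1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the object $(\alpha,\beta)$, the morphisms in (1) are $(r(\lambda),\alpha,\beta)$ and $(\alpha,\beta,s(\lambda))$. A category with an initial or terminal object has a contractible classifying space. Part (2) is the composition formula. For (3), one application of the factorization property gives bijectivity on objects, and two give bijectivity on morphisms.
\end{proof}

\subsection{Natural systems and categorical (co-)homology}

The category $\Fact(\Lambda)$ has the morphisms of $\Lambda$ as its objects, with one arrow $(\alpha,\beta)$ from $\eta$ to $\alpha\eta\beta$ whenever this product is defined. A covariant or contravariant functor from $\Fact(\Lambda)$ to abelian groups is a \emph{natural system} \cite{BW}. Throughout, $D$ denotes a covariant natural system and $E$ a contravariant one.

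For $\eta\in\Lambda$, let $\cF_\eta(\lambda)$ be the free abelian group on the pairs $(\alpha,\beta)$ with $\alpha\eta\beta=\lambda$. This is a covariant natural system, and the Yoneda lemma gives
\[
\Hom(\cF_\eta,D)=D(\eta),\qquad E\otimes\cF_\eta=E(\eta),
\]
where $\Hom$ and $\otimes$ are taken over $\Fact(\Lambda)$. Direct sums of the $\cF_\eta$ are called \emph{free}; they are projective.

\begin{constr}
Let $\cB_*(\lambda)$ be the chain complex of the nerve of $I(\lambda)$. In degree $n$ it has a basis of tuples $(\alpha,\lambda_1,\dots,\lambda_n,\beta)$ with product $\lambda$. Arrows of $\Fact(\Lambda)$ act by multiplication on the two outer entries. Thus $\cB_n$ is free, with a summand $\cF_\eta$ for each $n$-simplex of the nerve of $\Lambda$, where $\eta$ is the product of that simplex. By Lemma~\ref{lem:interval}(1), $\cB_*$ is a free resolution of the constant system $\Z$. The \emph{categorical (co-)homology} groups are
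\[
H_n(\Lambda,E)=H_n(E\otimes\cB_*),\qquad H^n(\Lambda,D)=H^n(\Hom(\cB_*,D)).
\]
\end{constr}

\begin{rmk}\label{rmk:modules}
Constant coefficients give the (co-)homology of $B\Lambda$, and we omit the coefficient $\Z$ from the notation. A right module $\mathcal M$ and a left module $\mathcal N$ give natural systems $D(\lambda)=\mathcal M(s(\lambda))$ and $E(\lambda)=\mathcal N(s(\lambda))$, on which $(\alpha,\beta)$ acts through $\beta$. These recover the groups of \cite{GW}. Bimodules, evaluated at $(r(\lambda),s(\lambda))$, give Hochschild--Mitchell (co-)homology.
\end{rmk}

\section{Cubical (co-)homology of a small category}\label{sec:cubical}

In this section we describe cubes without reference to a degree functor. This lets us extend the constructions of \cite{KPS1,KKQS,GW} to any category.

\begin{defn}
A morphism $\eta\in\Lambda$ is an \emph{$n$-cube} if $I(\eta)$ is isomorphic to the poset $\{0,1\}^n$. Such an isomorphism is a system of \emph{coordinates} on $\eta$; any two differ by a permutation of $\{1,\dots,n\}$. The set of $n$-cubes is $Q_n(\Lambda)$, and $1$-cubes are called \emph{edges}.
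\end{defn}

A $0$-cube is an identity $v$ whose only factorization is $vv$. If $\Lambda$ has a length functor, then every identity is a $0$-cube. By Lemma~\ref{lem:interval}(3), a morphism of a $P$-graph is an $n$-cube exactly when its degree is. We choose coordinates on the cubes of $P$ once and for all, and pull them back to every $P$-graph.

For $\eta\in Q_n(\Lambda)$ and $x\le y$ in $\{0,1\}^n$, put $\eta(x,y)=\pi_\eta(x,y)$. By Lemma~\ref{lem:interval}(2) and (3), the interval of $\eta(x,y)$ is isomorphic to $[x,y]$. In particular, \emph{every factor of a cube is a cube}. Writing $\mathbf1=e_1+\dots+e_n$, define
\begin{align*}
F^0_j\eta&=\eta(0,\mathbf1-e_j),& S_j\eta&=\eta(\mathbf1-e_j,\mathbf1),\\
F^1_j\eta&=\eta(e_j,\mathbf1),& R_j\eta&=\eta(0,e_j).
\end{align*}
Deleting the $j$th coordinate of $\eta$ gives coordinates on $F^l_j\eta$. They differ from the chosen ones by a permutation, whose sign we call $\varepsilon^l_j(\eta)$. Set
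\begin{equation}\label{eq:boundary}
\partial\eta=\sum_{j=1}^n\sum_{l=0}^1(-1)^{j+l}\varepsilon^l_j(\eta)\,F^l_j\eta\in\Z Q_{n-1}(\Lambda).
\end{equation}

\begin{defn}
The \emph{topological realization} $|\Lambda|$ is the subcomplex of $B\Lambda$ formed by the simplices whose product is a cube.
\end{defn}

\begin{lemma}\label{lem:cells}
The space $|\Lambda|$ has a CW structure with one $n$-cell for each $n$-cube, and its cellular chain complex is $(\Z Q_*(\Lambda),\partial)$.
\end{lemma}

\begin{proof}
For $\eta\in Q_n(\Lambda)$, the space $BI(\eta)$ is the standard triangulation of $[0,1]^n$, and $\pi_\eta$ maps it into $|\Lambda|$. A simplex $(\alpha,\lambda_1,\dots,\lambda_m,\beta)$ is not contained in the boundary of $[0,1]^n$ exactly when it contains both $\hat0$ and $\hat1$, that is, when $\alpha$ and $\beta$ are identities. These simplices map bijectively onto the simplices with product $\eta$. All others map to simplices whose products are cubes of smaller dimension. So the maps $[0,1]^n\to|\Lambda|$ are the characteristic maps of a CW structure. On the facet $x_j=l$, the characteristic map of $\eta$ is that of $F^l_j\eta$ preceded by a permutation of coordinates of sign $\varepsilon^l_j(\eta)$. This gives \eqref{eq:boundary}.
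\end{proof}

\begin{constr}
Put $\cQ_*(\lambda)=\Z Q_*(I(\lambda))$. In degree $n$ it has a basis of triples $(\alpha,\eta,\beta)$ with product $\lambda$ and $\eta\in Q_n(\Lambda)$. The boundary of such a triple is
\[
\sum_{j=1}^n(-1)^j\Big(\varepsilon^0_j(\eta)\big(\alpha,F^0_j\eta,(S_j\eta)\beta\big)-\varepsilon^1_j(\eta)\big(\alpha R_j\eta,F^1_j\eta,\beta\big)\Big).
\]
Thus $\cQ_n=\bigoplus_{\eta\in Q_n(\Lambda)}\cF_\eta$, and $\cQ_*$ is a complex of free natural systems. It is augmented over $\Z$ by sending each $0$-cube to $1$. The \emph{cubical (co-)homology} groups are
\[
H^{\cub}_n(\Lambda,E)=H_n(E\otimes\cQ_*),\qquad H^n_{\cub}(\Lambda,D)=H^n(\Hom(\cQ_*,D)).
\]
Their groups of chains and cochains are $\bigoplus_\eta E(\eta)$ and $\prod_\eta D(\eta)$, with $\eta$ ranging over $Q_n(\Lambda)$. By Lemma~\ref{lem:cells}, $H_n^{\cub}(\Lambda)=H_n(|\Lambda|)$.
\end{constr}

\begin{example}
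In a $k$-graph, $I(\lambda)$ is the poset $\{m\in\N^k:m\le d(\lambda)\}$. The cubes are therefore the morphisms with degree in $\{0,1\}^k$. If coordinates are ordered by color, all the signs $\varepsilon^l_j$ are $1$. With the coefficients of Remark~\ref{rmk:modules} we obtain exactly the cubical complexes of \cite[Section 3]{GW}. The space $|\Lambda|$ is obtained by gluing unit cubes along the face maps, so it is the topological realization of \cite{KKQS}; see \cite[Appendix B]{KPS1}.
\end{example}

\section{The triangulation map}\label{sec:triangulation}

We now compare the two complexes, using the formula of \cite[Section 7.1]{GW}.

\begin{constr}
Let $\eta\in Q_n(\Lambda)$ and let $\sigma$ be a permutation of $\{1,\dots,n\}$. Put $x_i=e_{\sigma(1)}+\dots+e_{\sigma(i)}$ and $\eta^\sigma_i=\eta(x_{i-1},x_i)$. Define $\triangledown\colon\cQ_*\to\cB_*$ by
\[
\triangledown(\alpha,\eta,\beta)=\sum_\sigma\sgn(\sigma)\,(\alpha,\eta_1^\sigma,\dots,\eta_n^\sigma,\beta).
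\]
\end{constr}

This is an augmentation-preserving chain map. Indeed, in the boundary of the right side, the $i$th faces with $0<i<n$ cancel in pairs, by exchanging $\sigma(i)$ and $\sigma(i+1)$. The $0$th faces with $\sigma(1)=j$ give the triangulation of $F^1_j\eta$ with sign $(-1)^{j+1}$. The $n$th faces with $\sigma(n)=j$ give that of $F^0_j\eta$ with sign $(-1)^j$. Passing from inherited coordinates to the chosen ones multiplies these by $\varepsilon^l_j(\eta)$.

For $1\le N\le\infty$, consider the following condition on a category $P$:
\begin{equation}\label{eq:A}
\rH_j(|I(p)|)=0\quad\text{for all $p\in P$ and all $j\le N$.}\tag{$A_N$}
\end{equation}

\begin{prop}\label{prop:comparison}
Suppose that $P$ satisfies \eqref{eq:A}, and let $\Lambda$ be a $P$-graph. Then $\triangledown$ induces isomorphisms
\[
H_n^{\cub}(\Lambda,E)\to H_n(\Lambda,E),\qquad H^n(\Lambda,D)\to H^n_{\cub}(\Lambda,D)
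\]
for all $n\le N$ and all natural systems. If $N=\infty$, then $\triangledown$ is a chain homotopy equivalence.
\end{prop}

\begin{proof}
For $\lambda\in\Lambda$, the complex $\cQ_*(\lambda)$ computes the homology of $|I(d(\lambda))|$, and $\cB_*(\lambda)$ has the homology of a point. So at $\lambda$, the map $\triangledown$ is bijective on homology in degrees at most $N$ and surjective in all degrees. Its mapping cone $\mathcal C_*$ is therefore exact in degrees at most $N+1$.

The cone consists of projectives and vanishes in negative degrees. We may thus choose inductively $h_j\colon\mathcal C_j\to\mathcal C_{j+1}$, for $j\le N+1$, with $\partial h_j=\mathrm{id}-h_{j-1}\partial$. These identities survive the functors $E\otimes-$ and $\Hom(-,D)$. The resulting complexes have no (co-)homology in degrees at most $N+1$, and the long exact sequences give the isomorphisms. If $N=\infty$, the cone is contractible.
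\end{proof}

\section{Open intervals and length functors}\label{sec:open}

This section translates \eqref{eq:A} into a condition on factorizations. We begin with the direction in which a length functor is given.

\begin{prop}\label{prop:sufficient}
Let $\Lambda$ have a length functor, and suppose that $\rH_j(\Io(\lambda))=0$ for all $j<N$ and all $\lambda$ which are not cubes. Then $H_n(|\Lambda|)\cong H_n(B\Lambda)$ for $n\le N$. If $N=\infty$, then $|\Lambda|$ is a deformation retract of $B\Lambda$.
\end{prop}

\begin{proof}
Let $X_m\subset B\Lambda$ consist of the simplices whose product is a cube or has length at most $m$. These subcomplexes increase from $X_0=|\Lambda|$, and their union is $B\Lambda$.

Let $\lambda$ have length $m\ge1$ and not be a cube. Put $T_\lambda=BI^+(\lambda)\cup BI^-(\lambda)$. A simplex $(\alpha,\lambda_1,\dots,\lambda_n,\beta)$ of $BI(\lambda)$ lies in $T_\lambda$ exactly when $\alpha$ or $\beta$ has positive length, and then $\pi_\lambda$ maps it into $X_{m-1}$. The other simplices correspond bijectively to the simplices of $B\Lambda$ with product $\lambda$. Hence $X_m$ is obtained from $X_{m-1}$ by attaching $BI(\lambda)$ along $T_\lambda$, for each such $\lambda$.

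The spaces $BI^\pm(\lambda)$ are cones on their intersection $B\Io(\lambda)$, so $T_\lambda$ is the unreduced suspension of $B\Io(\lambda)$. Since $BI(\lambda)$ is contractible,
\[
H_j(X_m,X_{m-1})\cong\bigoplus_\lambda\rH_{j-1}(T_\lambda)\cong\bigoplus_\lambda\rH_{j-2}(\Io(\lambda)).
\]
This vanishes for $j\le N+1$. Hence so does $H_j(B\Lambda,|\Lambda|)$, which proves the first assertion.

If $N=\infty$, then $T_\lambda$ is the suspension of a nonempty connected acyclic complex. It is simply connected and acyclic, hence contractible. Each inclusion $X_{m-1}\subset X_m$ is then a homotopy equivalence. Therefore $|\Lambda|\subset B\Lambda$ is a weak equivalence, and Whitehead's theorem provides the deformation retraction.
\end{proof}

In the converse we assume nothing about $P$. At the outset it might have idempotents, invertible elements, or elements which can be factored indefinitely.

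\begin{prop}\label{prop:necessary}
Suppose that $P$ satisfies \eqref{eq:A} for some $N\ge1$. Then every non-identity morphism of $P$ is a product of edges, and $P$ has a length functor which takes the value $1$ on each edge. Moreover, $\rH_j(\Io(p))=0$ for all $j<N$ and all $p$ which are not cubes.
\end{prop}

\begin{proof}
We will apply Proposition~\ref{prop:comparison} to several different $P$-graphs.

\emph{Step 1: there is a functor $\ell\colon P\to\Z$ equal to $1$ on every edge.}
The constant function $1$ on $Q_1(P)$ is a cubical cocycle, since the four coefficients in the boundary of a $2$-cube sum to zero. The map $H^1(P)\to H^1_{\cub}(P)$ is restriction to edges, and it is onto. So some categorical $1$-cocycle $c$ restricts to $1+\delta b$, where $b\colon Q_0(P)\to\Z$. Extend $b$ by zero to all objects and put $\ell=c-\delta b$. The cocycle identity says that $\ell$ is a functor.

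\emph{Step 2: if $p$ is not a cube, but $r(p)$ and $s(p)$ are $0$-cubes, then $\rH_j(\Io(p))=0$ for $j<N$.}
Here $p$ is not an identity, so $\hat0\ne\hat1$. A morphism $(\alpha,\gamma,\beta)$ of $I(p)$ with source $\hat0$ satisfies $\alpha\gamma=r(p)$, and so it is the identity of $\hat0$. Likewise, the only morphism with range $\hat1$ is the identity. It follows that $I^\pm(p)$ and $\Io(p)$ are convex in $I(p)$, so they are $P$-graphs.

It also follows that the only morphism lying in neither $I^+(p)$ nor $I^-(p)$ is $(r(p),p,s(p))$, which is not a cube. Thus
\[
|I(p)|=|I^+(p)|\cup|I^-(p)|,\qquad|\Io(p)|=|I^+(p)|\cap|I^-(p)|.
\]
By Lemma~\ref{lem:interval}(1) and Proposition~\ref{prop:comparison}, $\rH_j(|I^\pm(p)|)=0$ for $j\le N$. The Mayer--Vietoris sequence of the augmented chain complexes, together with \eqref{eq:A}, gives $\rH_j(|\Io(p)|)=0$ for $-1\le j<N$. Now apply Proposition~\ref{prop:comparison} to $\Io(p)$. Note that $\Io(p)$ is in particular connected, since $N\ge1$.

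Call a morphism a \emph{path} if it is a $0$-cube or a product of one or more edges. The range and source of a path are $0$-cubes, products of paths are paths, and $\ell$ counts the edges in a path. Every cube is a path.

\emph{Step 3: every factor of a path $p$ is a path.}
We use induction on $\ell(p)$. If $p$ is a cube, so are its factors. Otherwise $\ell(p)\ge2$, and $\Io(p)$ is connected by Step 2. Let $U$ be the set of objects of $\Io(p)$ in which both entries are paths. Splitting off the first edge of $p$ shows that $U\ne\varnothing$. Neither entry of an element of $U$ is an identity, so both have length less than $\ell(p)$.

Let $(\alpha,\gamma,\beta)$ be a morphism of $\Io(p)$ whose range $(\alpha,\gamma\beta)$ is in $U$. By induction $\gamma$ and $\beta$ are paths, so its source $(\alpha\gamma,\beta)$ is in $U$. Symmetrically, if the source is in $U$ then so is the range. By connectedness, $U$ contains every object of $\Io(p)$. Hence both entries of any factorization $p=\mu\nu$ are paths. Finally, if $p=\alpha\gamma\beta$, then $\alpha$ and $\gamma\beta$ are paths, and $\gamma\beta$ is either $p$ or shorter than $p$. In both cases $\gamma$ is a path.

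\emph{Step 4: every morphism is a path.}
Suppose first that $r(p)$ and $s(p)$ are $0$-cubes. Then $\hat0$ and $\hat1$ are vertices of $|I(p)|$, which is connected by \eqref{eq:A}. An edge of $I(p)$ joins $(\alpha,e\beta)$ to $(\alpha e,\beta)$ for some edge $e$ of $P$. By Step 3, $\alpha$ is a path if and only if $\alpha e$ is. The first entry of $\hat0$ is a path, and hence so is the first entry $p$ of $\hat1$.

It remains to show that every object $v$ is a $0$-cube. Since $|I(v)|$ is nonempty, there is a factorization $v=\mu\nu$ in which $w=s(\mu)$ is a $0$-cube. The morphism $\nu\mu$ has range and source $w$, so it is a path by the previous paragraph. By Step 3 so is $\nu$, and therefore $v=s(\nu)$ is a $0$-cube.

Thus $\ell$ is a length functor, and Step 2 applies to every $p$ which is not a cube.
\end{proof}

\section{Main results and consequences}\label{sec:main}

\begin{thm}\label{thm:main}
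Let $P$ be any small category and let $1\le N\le\infty$. The following are equivalent.
\begin{enumerate}
\item For every $P$-graph $\Lambda$ and all $n\le N$, the abelian groups $H_n^{\cub}(\Lambda)$ and $H_n(\Lambda)$ are isomorphic.
\item For every $P$-graph $\Lambda$, all natural systems $D$ and $E$ on $\Lambda$, and all $n\le N$, the triangulation map induces isomorphisms
\[
H_n^{\cub}(\Lambda,E)\cong H_n(\Lambda,E)\quad\text{and}\quad H^n_{\cub}(\Lambda,D)\cong H^n(\Lambda,D).
\]
\item $P$ admits a length functor, and $\rH_j(\Io(p))=0$ for all $j<N$ and all $p\in P$ which are not cubes.
\end{enumerate}
When $N=\infty$, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item For every $P$-graph, $\cQ_*$ is a free resolution of $\Z$ and $\triangledown\colon\cQ_*\to\cB_*$ is a chain homotopy equivalence.
\item For every $P$-graph $\Lambda$, the space $|\Lambda|$ is a deformation retract of $B\Lambda$.
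\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:interval}, each $I(p)$ is a $P$-graph with contractible classifying space. So (1) implies \eqref{eq:A}. This gives (3) by Proposition~\ref{prop:necessary}. By Proposition~\ref{prop:comparison} it also gives (2), and (4) when $N=\infty$.

Condition (3) passes from $P$ to every $P$-graph by Lemma~\ref{lem:interval}(3). By Proposition~\ref{prop:sufficient} it therefore implies (1), and (5) when $N=\infty$. Each of (2), (4) and (5) clearly implies (1).
\end{proof}

We call $P$ \emph{cubical} if it satisfies these conditions with $N=\infty$.

\begin{rmk}
The proof uses (1) only for the $P$-graphs $I(p)$. If $P$ is countable, it is therefore enough to consider countable $P$-graphs. It is not enough to test (1) on $P$ alone: for the monoid $\{1,e\}$ with $e^2=e$, both theories give the homology of a point, but there is no length functor. Nor can one allow $N=0$. Every graph over $\langle a\mid a^2=a^3\rangle$ is generated by its edges, so the two theories agree in degree $0$, but again there is no length functor.
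\end{rmk}

We now give some applications. The next lemma is a standard fact about lattices.

\begin{lemma}\label{lem:lattice}
Suppose that $I(p)$ is a finite lattice in which the join of all atoms is not $\hat1$. Then $B\Io(p)$ is contractible.
\end{lemma}

\begin{proof}
Let $f(x)$ be the join of the atoms below $x$. Then $f$ is an order-preserving self-map of $\Io(p)$, and $x\ge f(x)\le f(\hat1)\in\Io(p)$. So the identity is homotopic to a constant map.
\end{proof}

\begin{cor}\label{cor:distributive}
If every interval of $P$ is a finite distributive lattice, then $P$ is cubical. In particular, let $\Lambda$ be a $k$-graph. Then its topological realization is a deformation retract of $B\Lambda$, and its cubical and categorical (co-)homology groups agree with coefficients in every natural system.
\end{cor}

\begin{proof}
Finite distributive lattices are graded, so the height of $I(p)$ is a length functor. Such a lattice is Boolean if its top element is a join of atoms. Now apply Lemma~\ref{lem:lattice} and Theorem~\ref{thm:main}.
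\end{proof}

By Remark~\ref{rmk:modules}, this contains \cite[Theorem 6.2]{GW}. Among finitely generated commutative monoids, that theorem turns out to characterize the monoids $\N^k$.

\begin{cor}
A commutative monoid satisfies the conditions of Theorem~\ref{thm:main} with $N=2$ if and only if it is free commutative. In that case it is cubical.
\end{cor}

\begin{proof}
Free commutative monoids are cubical by Corollary~\ref{cor:distributive}. For the converse, use the length functor of Proposition~\ref{prop:necessary}.

We first show that distinct edges $a,c$ cannot satisfy $a^2=c^2$. If they did, the morphisms $(a,a,a)$, $(a,c,c)$, $(c,a,c)$ and $(c,c,a)$ would form a $4$-cycle in the graph $B\Io(a^3)$. This graph would then have nonzero $H_1$, and it would not be the hexagon belonging to a $3$-cube. This contradicts (3).

We now show by induction on $\ell(p)\ge2$ that the multiset of edges with product $p$ is unique. By induction, each object $(\mu,\nu)$ of $\Io(p)$ determines such a multiset, and every such multiset arises in this way. Objects joined by a morphism determine the same one. We are done if $\Io(p)$ is connected, which holds unless $p$ is a $2$-cube. A $2$-cube has exactly two expressions $ab=ce$ as a product of edges. By the first paragraph, $a\ne b$ or $c\ne e$. Commutativity then forces $(c,e)=(b,a)$.
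\end{proof}

Recall from \cite{HRSW} that a \emph{complete collection of squares} in a $k$-colored graph pairs each path of colors $ij$, for $i\ne j$, with exactly one path of colors $ji$ having the same ends. It is \emph{associative} if the two ways of reversing the colors of a three-colored path of length three give the same result. In that case the category presented by the squares is a $k$-graph \cite{FS,HRSW}.

\begin{cor}\label{cor:associative}
Let $P$ be the category presented by a complete collection of squares in a finite $k$-colored graph. Then $P$ satisfies the conditions of Theorem~\ref{thm:main} with $N=2$ if and only if the collection is associative.
\end{cor}

\begin{proof}
Associativity suffices by Corollary~\ref{cor:distributive}. Conversely, let $p$ be represented by a three-colored path of length three. The edges of the graph $B\Io(p)$ are the paths representing $p$. This graph is finite and connected, and every vertex has degree two by completeness. So it is a cycle, and (3) forces $p$ to be a cube. There are then exactly six paths representing $p$. All six orders of the colors occur, so each occurs once, which gives associativity.
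\end{proof}

\section{Minimal resolutions and the vanishing range}\label{sec:minimal}

One consequence drawn in \cite{GW} is that the categorical (co-)homology of a $k$-graph vanishes above degree $k$. In this section we find the exact counterpart for any $P$ with a length functor, whether or not it is cubical.

Let $\Lambda$ have a length functor. Let $W_n(\eta)$ be the free abelian group on the nondegenerate $n$-simplices of the nerve with product $\eta$, and put
\[
\partial_W(\lambda_1,\dots,\lambda_n)=\sum_{i=1}^{n-1}(-1)^i(\lambda_1,\dots,\lambda_i\lambda_{i+1},\dots,\lambda_n).
\]
For an identity, $W_*$ is $\Z$ in degree $0$. For any other $\eta$, it is the augmented normalized chain complex of $\Io(\eta)$, shifted by two and with its differential negated. In that case
\begin{equation}\label{eq:W}
H_n(W_*(\eta))=\rH_{n-2}(\Io(\eta)).
\end{equation}

\begin{lemma}\label{lem:elimination}
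Suppose we are given decompositions
\[
W_n(\eta)=V_n(\eta)\oplus Y_n(\eta)\oplus\partial_WY_{n+1}(\eta)
\]
for all $n$ and $\eta$, with $\partial_W$ injective on each $Y_n(\eta)$. Then the natural system $\Z$ has a free resolution whose $n$th term is $\mathcal V_n=\bigoplus_\eta V_n(\eta)\otimes_\Z\cF_\eta$.
\end{lemma}

\begin{proof}
The normalization $\overline\cB_*$ of $\cB_*$ is a free resolution of $\Z$, with $\overline\cB_n=\bigoplus_\eta W_n(\eta)\otimes_\Z\cF_\eta$. Filter it by the length of $\eta$. Its differential $\partial$ is $\partial_W\otimes\mathrm{id}$ plus the two outer faces, and these strictly lower the filtration. Put $\mathcal Y_n=\bigoplus_\eta Y_n(\eta)\otimes_\Z\cF_\eta$. The filtered map
\[
\mathcal V_n\oplus\mathcal Y_n\oplus\mathcal Y_{n+1}\to\overline\cB_n,\qquad(v,y,y')\mapsto v+y+\partial y',
\]
is an isomorphism on the associated graded objects. The filtration is exhaustive and bounded below, so the map is an isomorphism. Hence the systems $\mathcal Y_n\oplus\partial\mathcal Y_{n+1}$ form an exact subcomplex of $\overline\cB_*$. The quotient is a resolution of $\Z$ with terms $\mathcal V_n$. These are free, because subgroups of free abelian groups are free.
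\end{proof}

\begin{thm}\label{thm:vanishing}
Let $P$ have a length functor. For each $n\ge1$, the following are equivalent.
\begin{enumerate}
\item $H^n(\Lambda,D)=0$ and $H_n(\Lambda,E)=0$ for all $P$-graphs $\Lambda$ and all natural systems.
\item $H^n(\Lambda,A)=0$ for all $P$-graphs $\Lambda$ and all abelian groups $A$.
\item For every non-identity $p\in P$, the group $\rH_{n-2}(\Io(p))$ is zero and the group $\rH_{n-3}(\Io(p))$ is free.
\end{enumerate}
Moreover, suppose that all open intervals of $P$ have free homology groups. Then over each $P$-graph $\Lambda$, the system $\Z$ has a free resolution with
\[
\mathcal V_0=\bigoplus_{v\in\operatorname{Obj}\Lambda}\cF_v,\qquad
\mathcal V_n=\bigoplus_{\eta\notin\operatorname{Obj}\Lambda}\rH_{n-2}(\Io(d(\eta)))\otimes_\Z\cF_\eta\quad(n\ge1).
\]
No free resolution has fewer summands $\cF_\eta$, for any $\eta$ and in any degree.
\end{thm}

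\begin{proof}
Clearly (1) implies (2). Assume (2), and let $p$ be a non-identity morphism. Form a category $\Sigma_p$ from $I(p)$ by replacing each of $\hat0$ and $\hat1$ with two copies. There are no morphisms between the two copies of the same object, and all other sets of morphisms are taken from $I(p)$.

The projection $\Sigma_p\to I(p)$ lifts factorizations uniquely. Indeed, an intermediate object in $\Io(p)$ has just one lift, and a factorization through $\hat0$ or $\hat1$ has an identity as one of its factors. So $\Sigma_p$ is a $P$-graph. By Lemma~\ref{lem:interval}(1), $B\Sigma_p$ is the join $S^0*B\Io(p)*S^0$. Hence $\rH^{n-2}(\Io(p),A)\cong H^n(\Sigma_p,A)=0$ for all $A$, and the universal coefficient theorem gives (3).

In a complex of free abelian groups, the cycles in each degree form a direct summand. The boundaries form a direct summand of the cycles whenever the homology in that degree is free. Assume (3), and let $Y_n(\eta)$ and $Y_{n+1}(\eta)$ be complements of the cycles, with all other $Y_m(\eta)$ zero. By \eqref{eq:W} and Lemma~\ref{lem:interval}(3), these extend to decompositions as in Lemma~\ref{lem:elimination} with $V_n(\eta)=0$. We obtain a free resolution whose $n$th term is zero, which proves (1).

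If all the homology is free, then in every degree $m$ we take $Y_m(\eta)$ complementary to the cycles, and $V_m(\eta)$ complementary to the boundaries within the cycles. This gives the stated resolution.

For minimality, let $E_\eta$ be the natural system with value $\Z$ at $\eta$ and $0$ elsewhere. It is well defined because non-identity arrows of $\Fact(\Lambda)$ increase length. We have $E_\eta\otimes\overline\cB_*=W_*(\eta)$. For any free resolution $\mathcal R_*$, the group $E_\eta\otimes\mathcal R_n$ is free abelian on the summands $\cF_\eta$ of $\mathcal R_n$. It has $H_n(\Lambda,E_\eta)=H_n(W_*(\eta))$ as a subquotient, so its rank is at least the rank of that group.
\end{proof}

\begin{example}
Let $P$ be the Artin monoid of a Coxeter system of finite rank. We recall the following facts from \cite{BS}. The monoid $P$ is cancellative, word length is a length functor, and the left divisors of $p$ form a finite lattice, which is $I(p)$. A set $T$ of generators has a common right multiple exactly when it generates a finite Coxeter group. Such a set is called \emph{spherical}. It then has a least common right multiple $\Delta_T$, and the generators dividing $\Delta_T$ are the elements of $T$.

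By Lemma~\ref{lem:lattice}, $B\Io(p)$ is contractible unless $p$ is some $\Delta_T$. For $T\ne\varnothing$, the map $f$ in the proof of that lemma is a homotopy equivalence from $\Io(\Delta_T)$ onto the poset of proper nonempty subsets of $T$. The latter is a sphere of dimension $|T|-2$. So every $P$-graph has a minimal resolution with one generator in degree $|T|$ for each morphism of degree $\Delta_T$. Its (co-)homology vanishes above the largest size of a spherical set, and this bound is attained by a finite $P$-graph $\Sigma_{\Delta_T}$.

If $P$ is right-angled, then every $\Delta_T$ is a cube and $P$ is cubical. Otherwise some $\Delta_{\{a,b\}}$ has length at least $3$ and a disconnected open interval. The conditions of Theorem~\ref{thm:main} then fail already for $N=1$.
\end{example}

\section{The criterion is undecidable}\label{sec:undecidable}

In Corollary~\ref{cor:associative}, condition (3) of Theorem~\ref{thm:main} came down to a check on morphisms of length three. We finish by showing that nothing of this kind is possible in general. A \emph{square presentation} is a finite monoid presentation in which every relation equates two words of length two, and no word occurs twice among the relations. Word length is then a length functor, and all intervals are finite and computable.

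\begin{thm}\label{thm:undecidable}
No algorithm decides whether the monoid given by a square presentation is cubical. The same is true of the conditions of Theorem~\ref{thm:main} for any fixed $N\ge2$.
\end{thm}

Consequently, no computable function of the presentation bounds the length of the shortest element at which (3) fails.

\subsection{Flip graphs}

Let $P$ have a square presentation, and let $p\in P$ have length $n\ge2$. The \emph{flip graph} $G(p)$ has the words representing $p$ as its vertices. Two words are joined by an edge with label $i$ if they differ by a relation in positions $i$ and $i+1$. This graph is finite and connected, and each vertex meets at most one edge with each label.

\begin{lemma}\label{lem:flip}
Let $n\ge3$. If some label in $\{1,\dots,n-1\}$ is unused, or if $G(p)$ is a path, then $B\Io(p)$ is contractible. If $G(p)$ is a cycle using every label, then $B\Io(p)\simeq S^1$.
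\end{lemma}

\begin{proof}
A nondegenerate simplex of $B\Io(p)$ is a factorization of $p$ into at least two non-identity elements. It is specified by a nonempty set $J\subset\{1,\dots,n-1\}$ of cut positions, together with a component of the graph obtained from $G(p)$ by deleting the edges with labels in $J$. So $B\Io(p)$ is built from one simplex with vertices $1,\dots,n-1$ for each word. Each edge with label $i$ glues two of these simplices along their facets opposite $i$.

If the label $i$ is unused, the result is a cone whose apex is the unique vertex of type $i$. If $G(p)$ is a path, each simplex in turn is attached along one nonempty facet, so the result is contractible.

Suppose that $G(p)$ is a cycle using every label, and remove one edge, say with label $i$. The remaining path gives a contractible complex, and $B\Io(p)$ results from identifying two facets in it. These facets share no vertex, because every label $j\ne i$ occurs on the path. Identifying two disjoint simplices of a contractible complex gives a space homotopy equivalent to a circle.
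\end{proof}

\subsection{From tag systems to squares}

A \emph{tag system} consists of a finite nonempty alphabet $A$, a subset $A'\subset A$, words $w_a$ for $a\in A'$, and an initial word $w_0$, where $0\notin A$. A step replaces a word $acu$, with $a\in A'$ and $c\in A$, by $uw_a$. The system \emph{halts} if, starting from $w_0$, it reaches a word to which no step applies. It is undecidable whether a tag system halts \cite{CM,Wa}.

\begin{constr}\label{constr:machine}
We simulate a tag system by a machine on a finite tape. Below, $a$ ranges over $A'$, $b$ over $A'\cup\{0\}$, and $c$ over $A$. Fix $c_0\in A$. The tape symbols are a blank $\flat$, \emph{end} symbols $\$_b$, \emph{live} symbols $c$ and $\#_b$, and \emph{spent} symbols $\overline c$ and $\overline\#_b$.

The head sits between cells, or at an end of the tape. It faces left in the state $\st{back}$ and right in every other state. A rule $(q,x)\mapsto(q',y)$ applies when the head is in state $q$ and faces a cell containing $x$. The head writes $y$ there, enters the state $q'$, and places itself so that this cell is directly behind it. The rules are as follows, where $z$ is any live symbol and $w_b(i)$ is the $i$th letter of $w_b$.
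\[
\begin{array}{ll}
(\st{start},\flat)\mapsto(\st{write}_{0,0},\overline{c_0}),
&(\st{read},\#_b)\mapsto(\st{read},\overline\#_b),\\[2pt]
(\st{write}_{b,i-1},\flat)\mapsto(\st{write}_{b,i},w_b(i)),
&(\st{read},a)\mapsto(\st{skip}_a,\overline a),\\[2pt]
(\st{write}_{b,|w_b|},\flat)\mapsto(\st{back},\$_b),
&(\st{skip}_a,\#_b)\mapsto(\st{skip}_a,\overline\#_b),\\[2pt]
(\st{back},z)\mapsto(\st{back},z),
&(\st{skip}_a,c)\mapsto(\st{go}_a,\overline c),\\[2pt]
(\st{back},\overline c)\mapsto(\st{read},\overline c),
&(\st{go}_a,z)\mapsto(\st{go}_a,z),\\[2pt]
&(\st{go}_a,\$_b)\mapsto(\st{write}_{a,0},\#_b).
\end{array}
\]
A \emph{halting pair} is a pair $(q,x)$ to which no rule applies and in which $q$ is $\st{read}$ or some $\st{skip}_a$.
\end{constr}

\begin{lemma}\label{lem:machine}
The machine has the following properties.
\begin{enumerate}
\item Distinct rules have distinct left sides and distinct right sides, and no rule enters $\st{start}$.
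\item No run of positive length returns to its initial state, head position and tape contents, whatever these are.
\item Some run on a finite tape leads from $\st{start}$ to a halting pair if and only if the tag system halts.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is seen by inspection. For (2), order the kinds of symbol as blank, end, live, spent. A rule which changes a symbol moves it strictly later in this order, so a periodic run changes no symbol. Every rule for the state $\st{read}$ changes a symbol, so a periodic run cannot enter that state. This leaves only the rules for $(\st{back},z)$ and $(\st{go}_a,z)$. These keep the state and move the head in a fixed direction, so they cannot form a periodic run.

For (3), begin in $\st{start}$ with enough blanks to the right. By induction, each time the machine passes from $\st{back}$ to $\st{read}$, the visited cells hold a string of spent symbols ending in some $\overline c$, then live symbols, then one end symbol. The head is just after $\overline c$, and the live letters from $A$ spell the current word of the tag system. If a step applies to this word, the machine spends its first two letters $a,c$, appends $w_a$, and returns. Otherwise it meets a halting pair.

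On an arbitrary tape, a run from $\st{start}$ faces an unvisited cell only in the states $\st{start}$ and $\st{write}_{b,i}$. If that cell is missing or not blank, the run stops without reaching a halting pair. Until then it agrees with the run just described.
\end{proof}

\begin{constr}\label{constr:monoid}
Take generators $\st L_x$ and $\st R_x$ for each tape symbol $x$, and \emph{state letters} $q$ and $\tilde q$ for each state $q$. Define the \emph{front word} $[q,x]$ and the \emph{rear word} $\langle q,x\rangle$ by
\[
\big([q,x],\langle q,x\rangle\big)=
\begin{cases}
(q\,\st R_x,\ \st L_x\,q)&\text{if $q$ faces right,}\\
(\st L_x\,q,\ q\,\st R_x)&\text{if $q$ faces left.}
\end{cases}
\]
Define $[\tilde q,x]$ and $\langle\tilde q,x\rangle$ by replacing $q$ with $\tilde q$ in these words. Let $P$ be the monoid with the relations
\begin{align*}
&[q,x]=\langle q',y\rangle,\quad[\tilde q,x]=\langle\tilde q',y\rangle&&\text{for each rule }(q,x)\mapsto(q',y),\\
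&[q,x]=[\tilde q,x]&&\text{for each halting pair }(q,x),\\
&\langle\st{start},x\rangle=\langle\widetilde{\st{start}},x\rangle&&\text{for each tape symbol }x.
\end{align*}
By Lemma~\ref{lem:machine}(1), this is a square presentation.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
We show that the monoid of Construction~\ref{constr:monoid} is cubical if the tag system does not halt, and violates Theorem~\ref{thm:main}(3) with $N=2$ if it does. Elements of length at most one are cubes. An element of length two either is a cube or has a single point as its open interval. So only elements $p$ of length $n\ge3$ matter.

Call a word a \emph{configuration} if it consists of $\st L$-letters, then one state letter, then $\st R$-letters, where either string may be empty. Each side of a relation has the form $\st L_xq$ or $q\st R_x$ for a state letter $q$. Hence relations take configurations to configurations.

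Suppose that a word for $p$ is not a configuration. If it has no state letter, then $G(p)$ has no edges. Otherwise choose a maximal subword which is a configuration. The letter before it, if any, is not an $\st L$-letter, and the letter after it, if any, is not an $\st R$-letter. Therefore no relation applies across either end of the subword. These properties persist when relations are applied elsewhere, since no side of a relation ends in an $\st L$-letter or begins with an $\st R$-letter. So some label is unused in $G(p)$, and $B\Io(p)$ is contractible by Lemma~\ref{lem:flip}.

Now suppose that the words for $p$ are configurations. Each meets at most two edges of $G(p)$, one through its front word and one through its rear word, and these have consecutive labels. So $G(p)$ is a path or a cycle. The edges between configurations without a tilde are precisely the steps of the machine. Each step leaves a configuration through its front word and enters the next through its rear word. The configurations with a tilde form a second copy of this graph.

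By Lemma~\ref{lem:machine}(2), a cycle must visit both copies. A maximal arc of it in the first copy is then a run from $\st{start}$ to a halting pair. If the tag system does not halt, there is no such run. In that case $G(p)$ is a path, and $P$ is cubical by Lemma~\ref{lem:flip} and Theorem~\ref{thm:main}.

If the tag system halts, take a run from $\st{start}$ to a halting pair, on a tape with an extra cell to the left of the initial head position. This run and its second copy form a cycle. The labels on the cycle form an interval of integers. There are at least three of them, coming from the relation at $\st{start}$ and the first two steps of the run. Delete all letters in positions which are never involved in a relation along the cycle. We obtain an element $p$ of length $n\ge4$ such that $G(p)$ is a cycle using every label. By Lemma~\ref{lem:flip}, $B\Io(p)\simeq S^1$. A cube of length $n$ has open interval $S^{n-2}$, so $p$ is not a cube, and condition (3) fails with $N=2$.
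\end{proof}

\begin{rmk}
These monoids satisfy $\st L_{\overline c}\,\st{back}=\st L_{\overline c}\,\st{read}$. Taking a tag system which does not halt, we see that a cubical monoid need not be cancellative.
\end{rmk}

\end{document}
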